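\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\title{Braiding matrices and analytic intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A unitary solution $S(z)$ of the Yang--Baxter equation defines an action
  of the symmetric group on vector valued functions of $n$ rapidities. For
  every solution that is bounded and holomorphic in a strip, we construct
  an intertwiner between this action and the action defined by the constant
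  matrix $S(0)$. It is unitary for real rapidities and holomorphic in a
  tube of width of order $1/n$, where it is bounded by $\gamma^n$ together
  with its inverse. This solves the intertwiner problem of Alazzawi and
  Lechner, in particular for the $O(N)$ sigma models. As a consequence we
  determine which pairs of solutions admit such intertwiners. If $S'$
  decays at infinity, as it does for the sigma models, the intertwiners can
  be chosen holomorphic in a tube whose width does not depend on $n$.
\end{abstract}
\maketitle

\section{Introduction}\label{s-1}
Wave functions of identical particles are invariant under an action of the
symmetric group. For free bosons and fermions with a space $V$ of internal
states, this action permutes the rapidities and the factors of
$V^{\otimes n}$, with or without a sign. In an integrable quantum field
theory the action contains the interaction. The transposition $s_k=(k,k+1)$
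acts on $V^{\otimes n}$-valued functions by
\begin{equation}\label{e-action}
  (s_k\Psi)(\theta_1,\dots,\theta_n)=S_k(\theta_{k+1}-\theta_k)\,
  \Psi(\theta_1,\dots,\theta_{k+1},\theta_k,\dots,\theta_n),
\end{equation}
where $S_k$ is the two-particle scattering matrix $S$ acting on the factors
$k$ and $k+1$. The Coxeter relations follow from unitarity and the
Yang--Baxter equation. Invariant functions are called $S$-symmetric.

As representations on $L^2(\mathbb R^n,V^{\otimes n})$, all these actions
are equivalent. An intertwiner is obtained by multiplying with the product
of scattering matrices that sorts the rapidities. This function is in
general not smooth where two rapidities coincide, so it does not preserve
analyticity of wave functions.

Analyticity is essential in the operator algebraic construction of
integrable models. There one first constructs observables localized in
wedges, and then obtains local observables from the modular nuclearity
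condition \cite{BuchholzLechner2004,Lechner2008,LechnerSchutzenhofer2014}.
To verify this condition one sums estimates on Hardy spaces of
$S$-symmetric functions over the particle number $n$. The sum converges if
these functions can be converted into antisymmetric ones, which obey the
Pauli principle, at a cost exponential in $n$. For a scalar function
$S=-e^{2i\varphi}$ with odd $\varphi$, Lechner \cite{Lechner2008} makes the
conversion by multiplying with
\begin{equation}\label{e-scalar}
  I_n(\zeta)=\prod_{j<k}e^{i\varphi(\zeta_j-\zeta_k)}.
\end{equation}
This formula does not extend to non-commuting matrices, since a square root
of a solution of the Yang--Baxter equation need not be a solution.

Alazzawi and Lechner \cite{AlazzawiLechner2017} isolated what is needed in
the matrix case. Their intertwiner property asks for holomorphic matrix
functions $I_n$, on tubes of width of order $1/n$, that intertwine
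\eqref{e-action} with the fermionic action and obey
$\|I_n^{\pm1}\|\leq\gamma^n$. Assuming it, they prove modular nuclearity
above a minimal splitting distance. They establish the property for
diagonal scattering matrices with fermionic value at zero, and conjecture
it for the $O(N)$ sigma models. To our knowledge it has remained open for
these models. Two general constructions come close. The factorizing
$F$-matrices of Maillet and Sanchez de Santos \cite{MailletSantos2000} are
explicit, but they are not unitary and they degenerate at coinciding
rapidities. The equivariant Oka principle \cite{HeinznerKutzschebauch1995}
produces holomorphic isomorphisms of equivariant bundles, but gives no
bounds.

In this paper we construct intertwiners with the required bounds for every
unitary solution of the Yang--Baxter equation that is bounded and
holomorphic near the real axis, see Theorem \ref{t-1}. They relate the
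actions defined by $S$ and by the constant matrix $S(0)$, on which we
impose no condition. When $S(0)$ is fermionic, as for the sigma models, we
obtain the intertwiner property, see Corollary \ref{c-1}.

The construction, given in Section \ref{s-3}, has two ingredients. The
derivative with respect to the first rapidity commutes with
$s_2,\dots,s_{n-1}$. Its conjugates therefore form an invariant unitary
connection, whose coefficients involve fewer than $n$ scattering matrices
at a time. We then transport along a path that sweeps the rapidities from
left to right into a single point. The path depends holomorphically and
symmetrically on the initial point, and it removes the imaginary part of
each rapidity within a time of order $1/n$. This is what makes the bound
exponential in $n$ and uniform in the real parts.

In Section \ref{s-4} we combine our result with the classification of
involutive $R$-matrices by Lechner, Pennig and Wood
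\cite{LechnerPennigWood2019}. We find that two scattering matrices admit
analytic intertwiners exactly when the partial traces of their values at
zero have the same spectrum, see Theorem \ref{t-2}. We also show that the
exponential bound cannot hold on tubes of width of larger order than $1/n$,
unless $\det S$ is constant. If $S'$ decays at infinity, the intertwiners
can nevertheless be chosen holomorphic on a tube of fixed width, as in
\eqref{e-scalar}. This is Theorem \ref{t-3}, proved in Appendix \ref{a-1}.

\section{Intertwiners for braiding matrices}\label{s-2}
\subsection{Braiding matrices}
Let $V$ be a finite dimensional Hilbert space and $P$ the flip of
$V\otimes V$. Norms of matrices are operator norms.

\begin{definition}
  A {\em braiding matrix} of width $a>0$ is a bounded holomorphic function
  $S\colon\{|\im z|<a\}\to\End(V\otimes V)$ which is unitary for real $z$
  and obeys
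  \begin{equation}\label{e-YB}
    S(z)S(-z)=1,\qquad
    S_1(u)S_2(u+v)S_1(v)=S_2(v)S_1(u+v)S_2(u).
  \end{equation}
\end{definition}

The regular scattering matrices of \cite{AlazzawiLechner2017} are braiding
matrices. We do not need their further properties, such as crossing
symmetry.

Fix $0<b<a$. By the Cauchy estimates there is an $L>0$ such that
$\|S'(z)\|\leq L$ and $\|S''(z)\|\leq L^2$ for $|\im z|\leq b$. Since $S$
is unitary on the real axis,
\begin{equation}\label{e-norm}
  \|S(z)^{\pm1}\|\leq e^{L|\im z|},\qquad |\im z|\leq b.
\end{equation}

\subsection{The action of the symmetric group}
For $n\geq2$ and $\delta>0$ we set
\[
  \cT_n(\delta)=\{\zeta\in\mathbb C^n:\ |\im(\zeta_j-\zeta_k)|<\delta
  \text{ for all }j,k\},\qquad
  \omega(\zeta)=\sum_{j<k}|\im(\zeta_j-\zeta_k)|.
\]
We write a permutation $w\in\fS_n$ as a list $(w_1,\dots,w_n)$ and put
$\zeta_w=(\zeta_{w_1},\dots,\zeta_{w_n})$. Then $(\zeta_w)_v=\zeta_{wv}$.
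By \eqref{e-YB} there are unique holomorphic functions
$G_w\colon\cT_n(a)\to\mathit{GL}(V^{\otimes n})$ such that
\begin{equation}\label{e-cocycle}
  G_{s_k}(\zeta)=S_k(\zeta_k-\zeta_{k+1}),\qquad
  G_{wv}(\zeta)=G_v(\zeta_w)G_w(\zeta).
\end{equation}
A function $\Psi$ is $S$-symmetric if and only if
$\Psi(\zeta_w)=G_w(\zeta)\Psi(\zeta)$ for all $w$.

A reduced word expresses $G_w(\zeta)$ as a product of matrices $S_k$, with
one factor of argument $\zeta_i-\zeta_j$ for each pair $i<j$ whose order is
reversed in the list $w$. Thus $G_w$ depends only on differences of
rapidities, it is unitary at real points, and
\begin{equation}\label{e-G}
  \|G_w(\zeta)^{\pm1}\|\leq e^{L\omega(\zeta)},\qquad\zeta\in\cT_n(b).
\end{equation}
The constant function $S(0)$ is also a braiding matrix. Its associated
matrices are the $G_w(0)$.

\subsection{Intertwiners}
\begin{definition}
  Let $0<\delta\leq a$. An {\em intertwiner} for $S$ on $\cT_n(\delta)$ is
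  a holomorphic function
  $I\colon\cT_n(\delta)\to\mathit{GL}(V^{\otimes n})$ which depends only on
  the differences $\zeta_j-\zeta_k$, is unitary on $\mathbb R^n$, and obeys
  \begin{equation}\label{e-int}
    I(\zeta_w)G_w(\zeta)=G_w(0)I(\zeta),\qquad w\in\fS_n.
  \end{equation}
\end{definition}

Equation \eqref{e-int} says that multiplication by $I$ transforms the
action \eqref{e-action} for $S$ into the action for $S(0)$.

\begin{theorem}\label{t-1}
  Let $S$ be a braiding matrix of width $a$ and let $0<\kappa<2a$. There is
  a constant $C$ and, for every $n\geq2$, an intertwiner $I_n$ on
  $\cT_n(\kappa/n)$ such that
  \[
    \|I_n(\zeta)^{\pm1}\|\leq e^{C\omega(\zeta)}\leq\gamma^n,\qquad
    \gamma=e^{C\kappa/2},
  \]
  for all $\zeta\in\cT_n(\kappa/n)$. If $L$ is the constant associated with
  $b=\kappa/2$, one can take $C=L+8L(1+2L\kappa)e^{2L\kappa}$.
\end{theorem}

The proof occupies the next section.

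\begin{cor}\label{c-1}
  Suppose that $S(0)=-1$ or $S(0)=-P$. For $c\in\mathbb R$ consider the
  tube
  \[
    \{\zeta\in\mathbb C^n:\ |\im\zeta_j-c|<\kappa/(2n)\text{ for all }j\}.
  \]
  Multiplication by $I_n$ maps the $S$-symmetric holomorphic functions on
  this tube bijectively onto the antisymmetric ones. This map and its
  inverse have norm at most $\gamma^n$ on every Hardy space $H^p$,
  $1\leq p\leq\infty$, of the tube. The $L^2$-norm on
  $\mathbb R^n+i(c,\dots,c)$ is preserved.
\end{cor}

Here antisymmetry refers to permutations of the rapidities if $S(0)=-1$,
and to simultaneous permutations of rapidities and tensor factors if
$S(0)=-P$.

\begin{proof}
  The tube is contained in $\cT_n(\kappa/n)$, the bounds of Theorem
  \ref{t-1} are pointwise, and $I_n(\theta+i(c,\dots,c))=I_n(\theta)$ is
  unitary for real $\theta$.
\end{proof}

This is the intertwiner property. For its consequences for local
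observables we refer to \cite{AlazzawiLechner2017}.

\subsection{The \texorpdfstring{$O(N)$}{O(N)} sigma model}\label{ss-sigma}
Let $V=\mathbb C^N$ with $N\geq3$ and standard basis $(e_j)$. Define $Q$ by
$Q(e_j\otimes e_k)=\delta_{jk}\sum_le_l\otimes e_l$. With $\Delta=1/(N-2)$
and $x=z/(2\pi i)$, the scattering matrix of the sigma model
\cite{Zamolodchikov1979} is
\[
  S(z)=g(x)g(\tfrac12-x)
  \Bigl(P-\frac\Delta x-\frac{\Delta}{\frac12-x}\,Q\Bigr),\qquad
  g(x)=\frac{\Gamma(\Delta+x)\Gamma(\frac12+x)}
  {\Gamma(\frac12+\Delta+x)\Gamma(x)}.
\]
It is unitary for real $z$, it obeys \eqref{e-YB}, and it is holomorphic
for $|\im z|<\min(2\pi\Delta,\pi)$. By Stirling's formula,
$S(z)=P+c_\pm/z+O(z^{-2})$ as $\re z\to\pm\infty$ in horizontal strips,
with constant matrices $c_\pm$. Hence $S$ is a braiding matrix of any width
$a<\min(2\pi\Delta,\pi)$, and $S'(z)=O(z^{-2})$. Since
$g(x)g(\frac12-x)=x/\Delta+O(x^2)$, we have $S(0)=-1$. So Corollary
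\ref{c-1} applies for all $N\geq3$.

\section{An invariant connection}\label{s-3}
In this section we fix $n\geq2$ and $0<\delta\leq b$. We write
$\partial_j=\partial/\partial\zeta_j$ and $\zeta=\theta+i\eta$ with
$\theta,\eta\in\mathbb R^n$.

\subsection{The connection}
Moving the $j$th particle to the first position gives the matrix
\[
  T_j(\zeta)=G_{(j,1,\dots,j-1,j+1,\dots,n)}(\zeta)
  =S_1(\zeta_1-\zeta_j)\cdots S_{j-1}(\zeta_{j-1}-\zeta_j).
\]
Products of this form are familiar from Yang's periodicity conditions
\cite{Yang1967} and from the quantum Knizhnik--Zamolodchikov equations
\cite{FrenkelReshetikhin1992}. We use their logarithmic derivatives
\[
  B_j=T_j^{-1}\partial_jT_j.
\]
The function $B_j$ depends only on differences of $\zeta_1,\dots,\zeta_j$
and is skew-adjoint at real points. The connection with covariant
derivatives $\partial_j+B_j$ need not be flat, but it is invariant.

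\begin{lemma}\label{l-1}
  Let $w\in\fS_n$ and $j=w_k$. Then
  \begin{equation}\label{e-cov}
    G_w(\zeta)B_j(\zeta)=B_k(\zeta_w)G_w(\zeta)+\partial_jG_w(\zeta).
  \end{equation}
\end{lemma}
\begin{proof}
  If $v_1=1$, then $G_v$ does not depend on its first argument. By
  \eqref{e-cocycle} it follows that $B_j=G_u^{-1}\partial_jG_u$ for every
  permutation $u$ with $u_1=j$. We apply this to $u=wv$ with
  $v=(k,1,\dots,k-1,k+1,\dots,n)$. Then $G_u(\zeta)=T_k(\zeta_w)G_w(\zeta)$,
  and \eqref{e-cov} is the Leibniz rule.
\end{proof}

For a path $z(t)$ in $\cT_n(\delta)$ we set
\[
  A_z(t)=\sum_{j=1}^n\dot z_j(t)B_j(z(t)),
\]
and we call $\psi(t)$ {\em parallel} along $z$ if $\dot\psi=-A_z\psi$. By
Lemma \ref{l-1}, if $\psi$ is parallel along $z$, then $G_w(z)\psi$ is
parallel along $z_w$. Summing \eqref{e-cov} over $j$ at $\zeta=0$ and using
$\sum_j\partial_jG_w=0$, we also see that the skew-adjoint matrix
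\[
  H=\sum_{j=1}^nB_j(0)
\]
commutes with all $G_w(0)$.

\begin{lemma}\label{l-2}
  Let $E=e^{Ln\delta}$. On $\cT_n(\delta)$ we have $\partial_lB_j=0$ for
  $j<l$, and
  \[
    \|B_l\|\leq nLE^2,\qquad
    \sum_{j\geq l}\|\partial_lB_j\|\leq2n^2L^2E^2.
  \]
\end{lemma}
\begin{proof}
  The first claim is clear. By \eqref{e-norm} each factor of $T_j^{\pm1}$
  has norm at most $e^{L\delta}$. Thus $\|T_j^{\pm1}\|\leq E$ and
  $\|\partial_jT_j\|\leq(j-1)LE$, which gives the bound on $B_l$.

  If $l<j$, exactly one factor of $T_j$ depends on $\zeta_l$. Hence
  $\|\partial_l(T_j^{-1})\|\leq LE$ and
  $\|\partial_l\partial_jT_j\|\leq nL^2E$, so that
  $\|\partial_lB_j\|\leq2nL^2E^2$. By translation invariance
  $\partial_lB_l=-\sum_{k<l}\partial_kB_l$. The sum in the statement is
  therefore bounded by $(l-1)+(n-l)$ terms of size $2nL^2E^2$.
\end{proof}

\subsection{The path}
Let $\Omega$ be the set of $\zeta\in\cT_n(\delta)$ such that
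$|\eta_j|<\delta$ for all $j$. It is open, convex and invariant under
$\fS_n$. To $\zeta\in\Omega$ we associate the path $z(t)$,
$t\in\mathbb R$, with coordinates
\begin{equation}\label{e-path}
  z_j(t)=\delta\log\bigl(e^{\zeta_j/\delta}+e^{t/\delta}\bigr),
\end{equation}
where $\log$ is the principal branch. For real $\zeta$ this is the usual
smooth approximation of $\max(\zeta_j,t)$. The path associated with
$\zeta_w$ is $z_w$. We set
\[
  p_j(t)=\frac1{1+e^{(t-\theta_j)/\delta}},\qquad\text{so that}\qquad
  \int_{-\infty}^\infty p_j(1-p_j)\,dt=\delta.
\]

\begin{lemma}\label{l-3}
  For $\zeta\in\Omega$, the number $\im z_j(t)$ lies between $0$ and
  $\eta_j$. In particular $z(t)\in\Omega$. Moreover
  \[
    |\dot z_j|\leq2(1-p_j),\qquad|\partial_jz_j|\leq2p_j,\qquad
    |\partial_j\dot z_j|\leq\frac4\delta\,p_j(1-p_j).
  \]
\end{lemma}
\begin{proof}
  Let $u=(\zeta_j-t)/\delta$. Then $z_j=t+\delta\log(1+e^u)$ and
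  $|\im u|<1$. The argument of $1+e^u$ lies between $0$ and $\im u$, which
  is the first claim. It implies $z(t)\in\Omega$, because
  $0,\eta_1,\dots,\eta_n$ lie in an interval of length less than $\delta$.
  Next,
  \[
    \dot z_j=\frac1{1+e^u},\qquad\partial_jz_j=\frac{e^u}{1+e^u},\qquad
    \partial_j\dot z_j=-\frac{e^u}{\delta(1+e^u)^2}.
  \]
  Since $\cos1>\frac12$, we have $|1+e^u|\geq\frac12(1+|e^u|)$. The bounds
  follow from $p_j=|e^u|/(1+|e^u|)$.
\end{proof}

\subsection{Parallel transport}
We write $A(t,\zeta)=A_z(t)$ for the path \eqref{e-path}. It is holomorphic
in $\zeta\in\Omega$ and skew-adjoint for real $\zeta$. As $t\to-\infty$,
both $z_j-\zeta_j$ and $\dot z_j$ are $O(e^{t/\delta})$. As $t\to+\infty$,
both $z_j-t$ and $\dot z_j-1$ are $O(e^{-t/\delta})$. Since $B_j$ depends
only on differences, we get
\begin{equation}\label{e-asym}
  A=O(e^{t/\delta})\quad(t\to-\infty),\qquad
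  A=H+O(e^{-t/\delta})\quad(t\to+\infty),
\end{equation}
locally uniformly in $\zeta$. Let $U(t,\zeta)$ be the solution of
$\dot U=-AU$ with $U(-\infty,\zeta)=1$.

\begin{prop}\label{p-1}
  The limit
  \[
    W(\zeta)=\lim_{t\to+\infty}e^{tH}U(t,\zeta)
  \]
  exists. It is holomorphic and invertible on $\Omega$, it is unitary for
  real $\zeta$, and it obeys $W(\zeta_w)G_w(\zeta)=G_w(0)W(\zeta)$.
\end{prop}
\begin{proof}
  Let $t_+=\max(t,0)$. The function $\tilde U=e^{t_+H}U$ solves
  $d\tilde U/dt=-\tilde A\tilde U$, where $\tilde A=A$ for $t<0$ and
  $\tilde A=e^{tH}(A-H)e^{-tH}$ for $t>0$. As $e^{tH}$ is unitary,
  \eqref{e-asym} gives an integrable majorant of $\|\tilde A\|$, locally
  uniformly in $\zeta$. The Dyson series of $\tilde U$ and of
  $\tilde U^{-1}$ therefore converge locally uniformly in $\zeta$, up to
  and including $t=+\infty$. This proves existence, holomorphy and
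  invertibility. For real $\zeta$ the matrix $\tilde A$ is skew-adjoint, so
  $W$ is unitary.

  Finally we have
  \[
    U(t,\zeta_w)G_w(\zeta)=G_w(z(t))U(t,\zeta),
  \]
  since both sides are parallel along $z_w$ and tend to $G_w(\zeta)$ as
  $t\to-\infty$. We multiply by $e^{tH}$ and let $t\to+\infty$. The matrix
  $G_w(z(t))$ tends to $G_w(0)$, which commutes with the unitary $e^{tH}$.
  This gives the last claim.
\end{proof}

For $\zeta\in\cT_n(\delta)$ let $\zeta^\circ$ be obtained by subtracting
the mean $\frac1n\sum_j\zeta_j$ from every coordinate. Then
$\zeta^\circ\in\Omega$, and by Proposition \ref{p-1}
\begin{equation}\label{e-I}
  I_{n,\delta}(\zeta)=W(\zeta^\circ)
\end{equation}
is an intertwiner on $\cT_n(\delta)$.

\begin{prop}\label{p-2}
  For all $\zeta\in\cT_n(\delta)$,
  \[
    \log\|I_{n,\delta}(\zeta)^{\pm1}\|\leq
    \bigl(L+8L(1+2Ln\delta)e^{2Ln\delta}\bigr)\,\omega(\zeta).
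  \]
\end{prop}
\begin{proof}
  We may assume that $\zeta=\zeta^\circ$. Then $\sum_j\eta_j=0$ and
  therefore
  \begin{equation}\label{e-eta}
    n\sum_l|\eta_l|\leq\sum_{j,l}|\eta_l-\eta_j|=2\omega(\zeta).
  \end{equation}
  Suppose first that $\theta_1\leq\dots\leq\theta_n$. By the chain rule and
  the first claim of Lemma \ref{l-2},
  \[
    \partial_lA=(\partial_l\dot z_l)\,B_l(z)
    +(\partial_lz_l)\sum_{j\geq l}\dot z_j\,(\partial_lB_j)(z).
  \]
  The ordering of the $\theta_j$ gives $1-p_j\leq1-p_l$ for all $j\geq l$,
  and these are the only indices in the sum. Lemmas \ref{l-2} and \ref{l-3}
  thus yield
  \[
    \|\partial_lA\|\leq4p_l(1-p_l)
    \Bigl(\frac{nLE^2}\delta+2n^2L^2E^2\Bigr).
  \]
  This holds at every point of the segment from $\theta$ to $\zeta$, with
  the same function $p_l$. We integrate along the segment and then over
  $t$, and use \eqref{e-eta}:
  \begin{equation}\label{e-main}
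  \begin{split}
    \int_{-\infty}^\infty\|A(t,\zeta)-A(t,\theta)\|\,dt
    &\leq4nLE^2(1+2Ln\delta)\sum_l|\eta_l|\\
    &\leq8LE^2(1+2Ln\delta)\,\omega(\zeta).
  \end{split}
  \end{equation}
  Since $A(t,\theta)$ is skew-adjoint, a non-zero solution of
  $\dot\psi=-A(t,\zeta)\psi$ obeys
  \[
    \Bigl|\frac d{dt}\log\|\psi\|\Bigr|\leq\|A(t,\zeta)-A(t,\theta)\|.
  \]
  Hence $\log\|W(\zeta)^{\pm1}\|$ is bounded by the right-hand side of
  \eqref{e-main}.

  For general $\zeta$ we choose $w$ so that the coordinates of $\theta_w$
  are weakly increasing. Then $\omega(\zeta_w)=\omega(\zeta)$ and
  $W(\zeta)=G_w(0)^{-1}W(\zeta_w)G_w(\zeta)$. By \eqref{e-G} this adds at
  most $L\omega(\zeta)$ to the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-1}]
  Let $b=\kappa/2$ and $\delta=\kappa/n\leq b$, and set
  $I_n=I_{n,\delta}$. Proposition \ref{p-2} gives the first inequality with
  the stated constant. The second holds because
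  $\omega(\zeta)\leq\binom n2\kappa/n\leq n\kappa/2$ on $\cT_n(\kappa/n)$.
\end{proof}

\begin{remark}
  The intertwiners \eqref{e-I} commute with every constant matrix that
  commutes with all $B_j(\zeta)$. This applies to $g^{\otimes n}$ if
  $g\otimes g$ commutes with $S$, so global gauge symmetries are preserved.
  It also applies to a mass operator $m\in\End V$ acting on any one tensor
  factor, if $S(z)(m\otimes1)=(1\otimes m)S(z)$ for all $z$. Indeed, $T_j$
  and $\partial_jT_j$ move $m$ to the same position.
\end{remark}

\section{Equivalence classes and the width of the tube}\label{s-4}
\subsection{Equivalence of braiding matrices}
The value $S(0)$ is a unitary involutive solution of the constant
Yang--Baxter equation. Lechner, Pennig and Wood
\cite{LechnerPennigWood2019} proved that two such solutions define
unitarily equivalent representations of $\fS_n$ for all $n$ if and only if
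their partial traces over one tensor factor are similar. These partial
traces are self-adjoint, so they are similar exactly when they have the
same eigenvalues with multiplicities.

\begin{theorem}\label{t-2}
  Let $S$ and $\tilde S$ be braiding matrices of width $a$ on $V\otimes V$,
  with associated matrices $G_w$ and $\tilde G_w$, and let $0<\kappa<2a$.
  The following are equivalent.
  \begin{enumerate}
  \item[(i)] For every $n\geq2$ there is a continuous function
    $X_n\colon\mathbb R^n\to\mathit{GL}(V^{\otimes n})$ such that
    $X_n(\theta_w)G_w(\theta)=\tilde G_w(\theta)X_n(\theta)$ for all $w$.
  \item[(ii)] The partial traces of $S(0)$ and $\tilde S(0)$ have the same
    eigenvalues with multiplicities.
  \item[(iii)] There are unitary functions $X_n$ as in \textup{(i)} that
    extend holomorphically to $\cT_n(\kappa/n)$ and obey
    $\|X_n^{\pm1}\|\leq\gamma^n$ there, with $\gamma$ independent of $n$.
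  \end{enumerate}
\end{theorem}
\begin{proof}
  If (i) holds, then $X_n(0)$ is an isomorphism between the representations
  defined by $S(0)$ and $\tilde S(0)$. Isomorphic unitary representations
  are unitarily equivalent, so (ii) follows from the result just quoted. If
  (ii) holds, the same result gives unitary matrices $u_n$ with
  $u_nG_w(0)=\tilde G_w(0)u_n$. Let $I_n$ and $\tilde I_n$ be the
  intertwiners of Theorem \ref{t-1}. Then $X_n=\tilde I_n^{-1}u_nI_n$
  satisfies (iii). Clearly (iii) implies (i).
\end{proof}

Taking $\tilde S=-1$ or $\tilde S=-P$, we obtain a necessary and sufficient
condition for the intertwiner property, for either notion of antisymmetry.

\subsection{Optimality of the width}
\begin{prop}\label{p-3}
  Suppose that $\det S$ is not constant. If $I_n$ are intertwiners on
  $\cT_n(\delta_n)$ with $\|I_n^{\pm1}\|\leq\gamma^n$ for all $n$, then
  $\delta_n=O(1/n)$.
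\end{prop}
\begin{proof}
  On the real axis $\det S=e^{i\varphi}$ with a non-constant real function
  $\varphi$. Choose $x$ with $\varphi'(x)\neq0$. Then there are $c,y_0>0$
  such that $\bigl|\log|\det S(x+iy)|\bigr|\geq cy$ for $0<y<y_0$.

  Let $z=x+iy$ with $0<y<\min(y_0,\delta_n)$, and let
  $\zeta=(z,\dots,z,0,\dots,0)$ with $r=\lfloor n/2\rfloor$ entries equal
  to $z$. If $w$ exchanges the two blocks, then $G_w(\zeta)$ is a product
  of $r(n-r)$ matrices $S_k(z)$. With $d=\dim V$ we get
  $\det G_w(\zeta)=(\det S(z))^{r(n-r)d^{n-2}}$. On the other hand
  $\|G_w(\zeta)^{\pm1}\|\leq\gamma^{2n}$ by \eqref{e-int}. Hence
  $r(n-r)cy\leq2nd^2\log\gamma$, and so $\min(y_0,\delta_n)=O(1/n)$.
\end{proof}

The proposition applies to the sigma models, whose scattering matrix
continues analytically to the singular matrix $S(i\pi)=-Q$.

\subsection{Tubes of fixed width}
The path used for Theorem \ref{t-1} depends on $n$. If $S'$ decays at
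infinity, we can use the same path for all $n$.

\begin{theorem}\label{t-3}
  Let $S$ be a braiding matrix of width $a$ such that
  $\|S'(z)\|=O(|z|^{-1-\epsilon})$ as $z\to\infty$ in the strip, for some
  $\epsilon>0$. Let $0<b<a$. The intertwiners $I_{n,b}$ of \eqref{e-I} are
  holomorphic and bounded, with bounded inverse, on $\cT_n(b)$. Moreover
  there are $\kappa_0,C>0$, independent of $n$, such that
  \[
    \|I_{n,b}(\zeta)^{\pm1}\|\leq e^{C\omega(\zeta)}\leq e^{C\kappa_0n/2},
    \qquad\zeta\in\cT_n(\kappa_0/n).
  \]
\end{theorem}

By Section \ref{ss-sigma} the hypothesis holds for the sigma models. We do
not know whether the bound $e^{C\omega(\zeta)}$, with $C$ independent of
$n$, can be achieved on all of $\cT_n(b)$.

\appendix
\section{Proof of Theorem \ref{t-3}}\label{a-1}
The first claim is Proposition \ref{p-2} with $\delta=b$. For the second we
compare the complex path with its real part, changing one coordinate at a
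time. Each change produces two-particle error terms. We control their
subsequent growth by an exponentially weighted norm, of the kind used for
interactions in quantum spin systems.

Let $\kappa_0=\min(b,1/(200L))$ and $\cT=\cT_n(\kappa_0/n)$. Since
$e^{L\kappa_0}<2$, the proof of Lemma \ref{l-2} shows that
\begin{equation}\label{e-T}
  \|T_k^{\pm1}\|\leq2,\qquad\|\partial_kT_k\|\leq2(k-1)L
  \qquad\text{on }\cT.
\end{equation}

Let $x\in\cT$, let $J$ be a list of $r=|J|\geq1$ distinct indices, and let
$Y\in\End(V^{\otimes r})$. For a permutation $w$ beginning with $J$ we set
\[
  Y_J(x)=G_w(x)^{-1}(Y\otimes1)G_w(x).
\]
This does not depend on $w$: reordering the last $n-r$ entries multiplies
$G_w$ on the left by a matrix acting on the last $n-r$ factors. If these
entries are increasing, $w$ has at most $rn$ inversions. Hence
$\|Y_J(x)\|\leq4^r\|Y\|$.

For $X\in\End(V^{\otimes n})$ and $s\geq0$ let $|X|_{x,s}$ be the infimum
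of $\sum_Je^{s|J|}\|Y^J\|$ over all decompositions $X=\sum_J(Y^J)_J(x)$.
This quantity is subadditive in $X$ and increasing in $s$. As $e^2>4$, we
have $\|X\|\leq|X|_{x,2}$.

\begin{lemma}\label{l-A1}
  Let $x,x'\in\cT$ differ only in the $l$th coordinate. Put $h=|x_l-x_l'|$
  and $K=T_l(x')^{-1}T_l(x)$. Then $\|K^{\pm1}\|\leq e^{4nLh}$ and
  \[
    |KXK^{-1}|_{x',s}\leq|X|_{x,s+200Lh},\qquad0\leq s\leq3.
  \]
\end{lemma}
\begin{proof}
  As in Lemma \ref{l-1}, we have $K=G_u(x')^{-1}G_u(x)$ for every $u$ with
  $u_1=l$. If $w_k=l$, it follows from \eqref{e-cocycle} that
  \[
    M:=G_w(x')KG_w(x)^{-1}=T_k(x'_w)^{-1}T_k(x_w).
  \]
  The matrix $M$ acts on the first $k$ factors. By \eqref{e-T} and the
  convexity of $\cT$, we have $\|M^{\pm1}-1\|\leq4(k-1)Lh$. Taking for $w$
  the identity gives the first claim.

  For the second claim it suffices to treat one term $Y_J(x)$ of a
  decomposition. Let $r=|J|$. If $l$ occurs in $J$, choose $w$ beginning
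  with $J$. Then $k\leq r$ and $KY_J(x)K^{-1}=(MYM^{-1})_J(x')$, with
  $\|MYM^{-1}\|\leq e^{8rLh}\|Y\|$. If $l$ does not occur in $J$, choose
  $w$ beginning with $(J,l)$. Then $k=r+1$ and
  \[
    KY_J(x)K^{-1}=Y_J(x')+Z_{(J,l)}(x'),\qquad
    Z=M(Y\otimes1)M^{-1}-Y\otimes1,
  \]
  with $\|Z\|\leq(e^{8rLh}-1)\|Y\|$. In both cases the weight
  $e^{sr}\|Y\|$ is multiplied by at most $1+e^s(e^{8rLh}-1)$. Since
  $e^s\leq25$, Bernoulli's inequality bounds this factor by $e^{200rLh}$.
\end{proof}

Now let $\zeta=\zeta^\circ\in\cT$ and let $z(t)$ be the path \eqref{e-path}
with $\delta=b$. Let $z^l(t)$ be obtained from $z(t)$ by replacing the
first $l$ coordinates by their real parts. Thus $z^0=z$ and $z^n=\re z$. By
Lemma \ref{l-3} all imaginary parts stay in the interval
$[\min_j\eta_j,\max_j\eta_j]$, which contains $0$. So all these paths lie
in $\cT$. Set
\[
  K_l=T_l(z^l)^{-1}T_l(z^{l-1}),\qquad
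  R_l=\dot K_lK_l^{-1}+A_{z^l}-K_lA_{z^{l-1}}K_l^{-1}.
\]

\begin{lemma}\label{l-A2}
  Let $\beta=-S^{-1}S'$. Then
  \[
    R_l=\sum_{j\neq l}\dot z^l_j\,(Y^{lj})_{(l,j)}(z^l),\qquad
    Y^{lj}=\beta(\re z_l-z_j^l)-\beta(z_l-z_j^l).
  \]
\end{lemma}
\begin{proof}
  Write $x=z^{l-1}$, $x'=z^l$ and $K=K_l$. We regard $K$ as a holomorphic
  function of $x_l$, $x_l'$ and the common coordinates $x_j$, $j\neq l$.
  Then $R_l$ is linear in the velocities of these variables. The
  coefficients of $\dot x_l$ and $\dot x'_l$ vanish, since
  $\partial K/\partial x_l=KB_l(x)$ and
  $\partial K/\partial x_l'=-B_l(x')K$. The coefficient of $\dot x_j$ is
  \[
    (\partial_jK)K^{-1}+B_j(x')-KB_j(x)K^{-1}.
  \]
  Choose $w$ beginning with $(l,j)$ and substitute $K=G_w(x')^{-1}G_w(x)$.
  By \eqref{e-cov} the derivatives of $G_w$ cancel, and we are left with
  \[
    G_w(x')^{-1}\bigl(B_2(x'_w)-B_2(x_w)\bigr)G_w(x').
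  \]
  The claim follows because $B_2(x_w)$ is $\beta(x_l-x_j)$ acting on the
  first two factors.
\end{proof}

Let $\psi\neq0$ be parallel along $z$ and set $\phi=K_n\cdots K_1\psi$.
Applying the definition of $R_l$ successively for $l=1,\dots,n$, we find
\[
  \dot\phi=(-A_{z^n}+R)\phi,\qquad
  R=\sum_{l=1}^n(K_n\cdots K_{l+1})R_l(K_n\cdots K_{l+1})^{-1}.
\]
The displacements $h_l=|\im z_l|\leq|\eta_l|$ obey
$200L\sum_lh_l\leq200L\kappa_0\leq1$. Repeated use of Lemma \ref{l-A1},
starting from $s=2$, and then Lemma \ref{l-A2} give
\[
  \|R\|\leq\sum_l|R_l|_{z^l,3}
  \leq e^6\sum_l\sum_{j\neq l}|\dot z_j|\,\|Y^{lj}\|.
\]

From now on $c_1,c_2,c_3$ denote constants depending only on $S$, $b$ and
$\epsilon$. By the decay of $S'$ and the Cauchy estimates,
$\|\beta'(u)\|\leq c_1(1+|\re u|)^{-1-\epsilon}$ for $|\im u|\leq b$. By
Lemma \ref{l-3} we have $|\dot z_j|\leq2(1-p_j)$. Integrating the bound on
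$\partial_lz_l$ from $\theta_l$ to $\zeta_l$ gives
$|\im z_l|\leq2p_l|\eta_l|$. Therefore
\[
  \|R\|\leq4e^6c_1\sum_l\sum_{j\neq l}|\eta_l|\,f_{lj},\qquad
  f_{lj}=\frac{p_l(1-p_j)}{(1+|\re(z_l-z_j)|)^{1+\epsilon}}.
\]

We claim that $\int f_{lj}\,dt\leq c_2$. The half-line $t\geq\theta_l$
contributes at most $b$, since $p_l\leq e^{(\theta_l-t)/b}$. The half-line
$t\leq\theta_j$ contributes at most $b$, since
$1-p_j\leq e^{(t-\theta_j)/b}$. By the proof of Lemma \ref{l-3},
$\re z_k$ differs from $\max(\theta_k,t)$ by at most $b\log2$. On the
remaining interval $\theta_j<t<\theta_l$, which may be empty, we thus have
$\re(z_l-z_j)\geq\theta_l-t-2b\log2$. This interval contributes at most
$2b\log2+1/\epsilon$, which proves the claim.

It follows that $\int\|R\|\,dt\leq c_3n\sum_l|\eta_l|$. Since $A_{z^n}$ is
skew-adjoint, the same quantity bounds the total variation of
$\log\|\phi\|$. By the first claim of Lemma \ref{l-A1}, $\log\|\psi\|$ and
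$\log\|\phi\|$ differ by at most $4Ln\sum_l|\eta_l|$ at all times. Using
\eqref{e-eta} we conclude that
\[
  \log\|W(\zeta)^{\pm1}\|\leq(c_3+8L)\,n\sum_l|\eta_l|
  \leq2(c_3+8L)\,\omega(\zeta).
\]
Since $\omega(\zeta)\leq\kappa_0n/2$ on $\cT$, this proves Theorem
\ref{t-3}. \qed

\end{document}
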